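\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\h}{{\cal H}}
\newcommand{\C}{{\cal C}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\exc}{{\rm ex}_{2\textrm{-conn}}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\square$\par\medskip}

\begin{document}
\title{A short proof of the edge bound for graphs with bounded clique number and circumference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dou, Ning, and Peng found the largest size of an $n$-vertex graph with no $K_r$ and no cycle of length at least $k$. They did so for every $n$ when $r\ge\lfloor (k-1)/2\rfloor+2$, and, by a different method, for $n\ge k^3/4$ when $r$ is smaller. We give one short proof of both results, assuming only the theorems of Tur\'an and Menger. The proof needs no lower bound on $n$, so it also settles the range that they left open.
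\end{abstract}

\section{Introduction}
Given a family $\h$ of graphs, call a graph {\it $\h$-free} if none of its subgraphs belongs to $\h$. The largest size of an $\h$-free graph of order $n$ is the {\it Tur\'an number} $\ex(n,\h)$. Write $T(n,s)$ for the complete $s$-partite graph of order $n$ whose parts, possibly empty, differ in size by at most one. Tur\'an's theorem \cite{Turan} says that $\ex(n,K_r)=e(T(n,r-1))$. For the family $\C_{\ge k}$ of all cycles on $k$ or more vertices, the basic estimate is the following.

\begin{theorem}[Erd\H{o}s-Gallai \cite{EG}]
For $k\ge3$, a $\C_{\ge k}$-free graph of order $n$ has at most $(k-1)(n-1)/2$ edges.
\end{theorem}

The exact value of $\ex(n,\C_{\ge k})$ is due to Woodall \cite{W}, and Kopylov \cite{K} solved the same problem for 2-connected graphs. More recently, such restrictions have been combined with a forbidden clique. Alon and Frankl \cite{AF} treated a clique and a matching. Katona and Xiao \cite{KX} treated a clique and a path, and made a conjecture that was proved by Fang, Zhu, and Chen \cite{FZC} and by Dou, Ning, and Peng \cite{DNP}. The latter authors deduced it from their work on
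\[
\h=\{K_r,\C_{\ge k}\},
\]
which is the subject of this note. Dou, Hu, and Peng \cite{DHP} replaced $K_r$ by more general graphs for large $n$, and Dawkins and Kirsch \cite{DK} studied the non-Hamiltonian case $n=k$.

As in \cite{DNP}, we fix integers $k\ge5$ and $3\le r<k$. Put
\[
t=\lfloor (k-1)/2\rfloor \qquad\textrm{and}\qquad \tau(x)=\ex(x,K_r).
\]
There are two natural constructions. For the first, write $n-1=p(k-2)+q$ with $0\le q\le k-3$, and glue $p$ copies of $T(k-1,r-1)$ and a copy of $T(q+1,r-1)$ at one vertex. The resulting graph $F$ has
\[
f(n)=p\,\tau(k-1)+\tau(q+1)
\]
edges. The second is $G_2=T(t,r-2)\vee I_{n-t}$, where $\vee$ is the join and $I_s$ is the edgeless graph of order $s$. It has
\[
\gamma(n)=e(T(t,r-2))+t(n-t)
\]
edges. We use these formulas to define $f$ and $\gamma$ for all $n\ge1$. When $r\ge t+2$, the graph $G_2$ coincides with $G_1=K_t\vee I_{n-t}$. The main results of \cite{DNP} are as follows.

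\begin{theorem}[Dou-Ning-Peng \cite{DNP}]\label{large}
Let $r\ge t+2$ and $n\ge k$. Then $\ex(n,\h)$ equals $f(n)$ for even $k$, and $\max\{f(n),e(G_1)\}$ for odd $k$.
\end{theorem}

\begin{theorem}[Dou-Ning-Peng \cite{DNP}]\label{small}
Let $r\le t+1$ and $n\ge k^3/4$. Then $\ex(n,\h)=e(G_2)$.
\end{theorem}

They asked what happens for $r\le t+1$ and smaller $n$. We obtain both theorems, and the answer to this question, from one statement.

\begin{theorem}\label{main}
For all $k\ge5$ and $3\le r<k\le n$, we have $\ex(n,\h)=\max\{f(n),\gamma(n)\}$.
\end{theorem}

The proof passes through the 2-connected problem. Let $\exc(n,\h)$ be the largest size of a 2-connected $\h$-free graph of order $n$. Set
\[
g(n,a)=\tau(k-a)+a(n-k+a),
\]
and let $\varepsilon=1$ if $k$ is even and $r\ge t+3$, and $\varepsilon=0$ otherwise.

\begin{theorem}\label{two}
For all $k\ge5$ and $3\le r<k\le n$, we have $\exc(n,\h)=\max\{g(n,2),\gamma(n)+\varepsilon\}$.
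\end{theorem}

This was shown in \cite{DNP} for $r\ge t+2$, and for $r\le t+1$ with $n\ge k^2/2$; see Section 4.

The proof of Theorem \ref{large} in \cite{DNP} runs Kopylov's argument in a maximal $\h$-free graph. A missing edge may then be blocked by a clique instead of a long cycle. Dealing with this takes a lemma on cycles through $K_r$-saturated subgraphs and a further analysis of the case $r=t+2$. Theorem \ref{small} is proved there by another route, using a variant of a stability theorem of Ma and Ning \cite{MN}.

We avoid all of this by adding edges with no regard to $K_r$. Kopylov's argument then gives an order in which to delete vertices. That order remains valid in the original graph, and only there do we use the absence of $K_r$. The rest follows from the convexity of $\tau$, which also replaces the numerical comparisons of \cite{DNP}.

The structural ingredients, Lemmas \ref{path} and \ref{core}, are Kopylov's \cite{K}, and we prove them in full. Luo \cite{L} used his method to count cliques. F\"uredi, Kostochka, and Luo \cite[Section 5]{FKL} stated it as a structure theorem for saturated graphs. In their work on Berge cycles they also saturate a graph and then count in the original object, and this is the closest precedent for our approach. The constructions, the reduction to 2-connected graphs, and the convexity of $g$ appear in \cite{DNP}.

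Section 2 treats 2-connected graphs. Section 3 proves Theorem \ref{main} and derives Theorems \ref{large} and \ref{small}. Section 4 contains some remarks.

\section{Proof of Theorem \ref{two}}
We first show that a 2-connected $\C_{\ge k}$-free graph can be reduced to $k-a$ vertices by repeatedly deleting a vertex of degree at most $a$, for some $a\le t$. Tur\'an's theorem bounds the size of what is left, and convexity handles the unknown value of $a$.

We use Menger's theorem in this form: if two vertex sets, not necessarily disjoint, cannot be separated by deleting at most one vertex, then two vertex-disjoint paths join them. For a path $P$, let $d_P(v)$ be the number of neighbors of $v$ on $P$.

\begin{lemma}[Kopylov \cite{K}]\label{path}
If $P=v_1\cdots v_\ell$ is a path in a 2-connected graph $G$ and $\ell\ge3$, then some cycle of $G$ has at least $\min\{\ell,\,d_P(v_1)+d_P(v_\ell)\}$ vertices.
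\end{lemma}
\begin{pf}
Let $I=\{i:v_1v_i\in E(G)\}$ and $J=\{j:v_jv_\ell\in E(G)\}$.

Suppose first that $j<i$ for some $i\in I$ and $j\in J$. Choose them with $i-j$ least, and consider the cycle $v_1\cdots v_jv_\ell v_{\ell-1}\cdots v_iv_1$. If $i=j+1$, it has $\ell$ vertices. Otherwise the sets $\{1\}$, $I$, and $J+1$ are pairwise disjoint, and no index strictly between $j$ and $i$ lies in $I\cup J$. So the cycle uses every index in these three sets except $j+1$, and has at least $|I|+|J|$ vertices.

Now suppose that $i_0=\max I\le j_0=\min J$. Let $A=\{v_1,\dots,v_{i_0}\}$ and $B=\{v_{j_0},\dots,v_\ell\}$. Contract $A\setminus\{v_{i_0}\}$ to a vertex $x$ and $B\setminus\{v_{j_0}\}$ to a vertex $y$. A vertex separating $\{x,v_{i_0}\}$ from $\{y,v_{j_0}\}$ would lie on the path $v_{i_0}\cdots v_{j_0}$, and would therefore be a cut vertex of $G$. By Menger's theorem, $G$ thus has two disjoint paths from $A$ to $B$ with no inner vertex in $A\cup B$. Their first vertices are $v_{i_0}$ and some $v_i$ with $i<i_0$, and their last vertices are $v_{j_0}$ and some $v_j$ with $j>j_0$. (One path is a single vertex if $i_0=j_0$.)

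Let $i'$ be the least element of $I$ above $i$. The path $v_iv_{i-1}\cdots v_1v_{i'}v_{i'+1}\cdots v_{i_0}$ lies in $A$ and uses every index in $\{1\}\cup I$. Symmetrically, $B$ contains a path from $v_j$ to $v_{j_0}$ with at least $|J|+1$ vertices. The four paths form a cycle, which has more than $|I|+|J|$ vertices since $|A\cap B|\le1$.
\end{pf}

The next lemma is Kopylov's argument, stated so that the conclusion passes to spanning subgraphs.

\begin{lemma}\label{core}
Let $G$ be a 2-connected $\C_{\ge k}$-free graph of order $n\ge k$. There is an integer $a$ with $2\le a\le t$ such that every subgraph of $G$ with minimum degree greater than $a$ has at most $k-a$ vertices.
\end{lemma}
\begin{pf}
It suffices to prove this after adding edges, so assume that $G$ is edge-maximal among $\C_{\ge k}$-free graphs. Any two nonadjacent vertices are then the ends of a path with at least $k$ vertices. We claim the following for nonempty sets $X,Y\subseteq V(G)$.
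\begin{quote}
$(*)$ If $\delta(G[X])+\delta(G[Y])\ge k$, then any two distinct vertices $x\in X$ and $y\in Y$ are adjacent.
\end{quote}
If not, a longest path $P$ that starts in $X$ and ends in $Y$ has at least $k$ vertices. As $P$ cannot be extended, it contains all neighbors in $X$ of its first vertex and all neighbors in $Y$ of its last. Lemma \ref{path} now gives a cycle with at least $k$ vertices, a contradiction.

Let $K$ be a largest clique of $G$, so that $|K|<k$, and put $a=\min\{t,k-|K|\}\ge1$. Suppose that $\delta(G[Y])>a$. If $a=t$, then $2(a+1)\ge k$, and $(*)$ with $X=Y$ shows that $Y$ is a clique. If $a=k-|K|$, then $(*)$ with $X=K$ shows that a vertex of $Y\setminus K$ would enlarge $K$, so $Y\subseteq K$. In both cases $|Y|\le|K|\le k-a$. Finally $a\ne1$, because $G$ itself has minimum degree at least $2$ and at least $k$ vertices.
\end{pf}

We now relate the two functions $\tau$ and $\gamma$. Let $m=t+1+\lfloor t/(r-2)\rfloor$, and note that $m\le 2t+1\le k$.

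\begin{lemma}\label{tangent}
The function $\tau$ is convex. Moreover, $\gamma(x)\le\tau(x)$ for all $x\ge1$, with equality at $x=m-1$ and $x=m$.
\end{lemma}
\begin{pf}
Adding a vertex to a smallest part of $T(x,r-1)$ shows that $\tau(x+1)-\tau(x)=x-\lfloor x/(r-1)\rfloor$, which is nondecreasing in $x$. Each part of $T(t,r-2)$ has $m-1-t$ or $m-t$ vertices, so $T(t,r-2)\vee I_{x-t}=T(x,r-1)$ for $x\in\{m-1,m\}$. Thus the affine function $\gamma$ agrees with the convex function $\tau$ at two consecutive integers, and hence never exceeds it.
\end{pf}

\begin{lemma}\label{bound}
Let $G$ be a 2-connected $\h$-free graph of order $n\ge k$. For each $c\in\{1,2\}$, we have $e(G)\le\max\{g(n,c),\gamma(n)+\varepsilon\}$.
\end{lemma}
\begin{pf}
Take $a$ from Lemma \ref{core}. As long as more than $k-a$ vertices remain, we can delete one whose current degree is at most $a$. Stopping at $x$ vertices and applying Tur\'an's theorem gives
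\begin{equation}\label{count}
e(G)\le\tau(x)+a(n-x)\qquad\textrm{for } k-a\le x\le n.
\end{equation}
If $a\ge k-m$, then $x=m$ gives $e(G)\le\tau(m)+t(n-m)=\gamma(n)$.

Otherwise $c\le a\le b$, where $b=\min\{t,k-m\}$. The function $g(n,\cdot)$ is a sum of two convex functions, so $x=k-a$ gives
\[
e(G)\le g(n,a)\le\max\{g(n,c),g(n,b)\}.
\]
If $b=k-m$, then $g(n,b)\le\tau(m)+t(n-m)=\gamma(n)$. If not, then $m<k-t\le t+2$, which forces $k=2t+2$ and $r\ge t+3$. In that case $\varepsilon=1$ and
\begin{equation}\label{plus}
g(n,b)=g(n,t)=\binom{t+2}{2}+t(n-t-2)=\gamma(n)+1,
\end{equation}
as required.
\end{pf}

\begin{pf}[Proof of Theorem \ref{two}]
The upper bound is Lemma \ref{bound} with $c=2$.

The graph $G_2$ is 2-connected and $(r-1)$-partite. All its edges meet a fixed set of $t$ vertices, so its cycles have at most $2t<k$ vertices. If $\varepsilon=1$, add one edge inside $I_{n-t}$. Cliques then have at most $t+2<r$ vertices, and cycles have at most $2t+1<k$.

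To attain $g(n,2)$, take $T(k-2,r-1)$ and join $n-k+2$ new vertices to the same two old vertices, chosen from one part if $r=3$. This graph is 2-connected and $K_r$-free. A cycle through two new vertices has length $4$, and any other cycle has length at most $k-1$.
\end{pf}

\section{Proofs of Theorem \ref{main}, Theorem \ref{large}, and Theorem \ref{small}}
To pass from 2-connected graphs to all graphs, we show that $\max\{f,\gamma\}$ is superadditive under gluing at a vertex. The following lemma collects what we need about $f$.

\begin{lemma}\label{f}
Let $n-1=p(k-2)+q$ with $0\le q\le k-3$.

\noindent
$(1)$ If $n_1,n_2\ge1$ and $n_1+n_2-1=n$, then $f(n_1)+f(n_2)\le f(n)$.

\noindent
$(2)$ If $n\ge k$, then $g(n,1)\le f(n)$.

\noindent
$(3)$ If $k$ is even and $r\ge t+2$, then $f(n)\ge\gamma(n)+p(r-t-2)$.

\noindent
$(4)$ If $k$ is odd or $r\le t+1$, then $f(n)\le t(n-1)-p$.
\end{lemma}
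\begin{pf}
Let $d_i=\tau(i+1)-\tau(i)$, so that $1=d_1\le\dots\le d_{k-2}$. Then $f(n)$ is the sum of the first $n-1$ terms of the periodic sequence $d_1,\dots,d_{k-2},d_1,\dots,d_{k-2},\dots$. Among all runs of consecutive terms of a given length, the initial run has the least sum: after full periods are discarded, it consists of the smallest terms of a period. This proves (1). The first $k-2$ terms sum to $\tau(k-1)$ and every later term is at least $1$, which proves (2).

A part of size $y\ge1$ in $T(k-1,r-1)$ contains $\binom y2\ge y-1$ nonadjacent pairs, with equality for $y\le2$. Hence $\tau(k-1)\le\binom{k-1}{2}-(k-r)$, with equality when $r\ge t+2$. Also, $\binom{k-1}{2}-t(k-2)$ is $0$ for odd $k$ and $t$ for even $k$. Therefore
\[
D=\tau(k-1)-t(k-2)
\]
equals $r-t-2$ in case (3), and is at most $-1$ in case (4).

Now (3) follows from Lemma \ref{tangent} and the identity $f(n)-\gamma(n)=pD+\tau(q+1)-\gamma(q+1)$. In case (4), we have $\tau(1)=0$ and $\tau(k-1)<t(k-2)$, so $\tau(q+1)\le tq$ by convexity. Thus $f(n)\le t(n-1)+pD\le t(n-1)-p$.
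\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
We have seen that $G_2$ is $\h$-free. So is $F$, since its blocks are $K_r$-free and have fewer than $k$ vertices. This gives the lower bound.

Let $M(n)=\max\{f(n),\gamma(n)\}$. We show by induction that $e(G)\le M(n)$ for every $\h$-free graph $G$ of order $n\ge1$. If $n<k$, then $e(G)\le\tau(n)=f(n)$. So let $n\ge k$, and note that $p\ge1$.

If $G$ is 2-connected, then $e(G)\le\max\{g(n,1),\gamma(n)+\varepsilon\}$ by Lemma \ref{bound}. This is at most $M(n)$, by Lemma \ref{f}(2) and, when $\varepsilon=1$, Lemma \ref{f}(3).

Otherwise $G$ is the union of two subgraphs with exactly one common vertex, of orders $n_1,n_2<n$. By induction, $e(G)\le M(n_1)+M(n_2)$. If $M(n_i)=f(n_i)$ for both $i$, then Lemma \ref{f}(1) finishes the proof. So suppose that $M(n_1)=\gamma(n_1)>f(n_1)$. This rules out case (3) of Lemma \ref{f}, and case (4) gives $f(n_2)\le t(n_2-1)$. Since $\gamma(1)\le\tau(1)=0$, we also have $\gamma(n_2)\le t(n_2-1)$. Hence
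\[
e(G)\le\gamma(n_1)+t(n_2-1)=\gamma(n),
\]
which completes the induction.
\end{pf}

\begin{pf}[Proof of Theorem \ref{large}]
Here $\gamma(n)=e(G_1)$, so for odd $k$ the statement is Theorem \ref{main}. For even $k$, Lemma \ref{f}(3) shows that the maximum in Theorem \ref{main} is $f(n)$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{small}]
Since $n\ge k^3/4>t(t-1)(k-2)$, we have $p\ge t(t-1)$. Lemma \ref{f}(4) gives $f(n)\le t(n-t)\le\gamma(n)$, so the maximum in Theorem \ref{main} is $e(G_2)$.
\end{pf}

\section{Concluding remarks}
Theorem \ref{two} contains both 2-connected results of \cite{DNP}. For $r\ge t+2$, their formula is $\max\{g(n,2),g(n,t)\}$. This agrees with ours because $g(n,t)=\gamma(n)+\varepsilon$: use \eqref{plus} if $\varepsilon=1$, and Lemma \ref{tangent} if $\varepsilon=0$, when $k-t\in\{m-1,m\}$.

For $r\le t+1$ and $n\ge k^2/2$, their formula is $\gamma(n)$, so we must check that $g(n,2)\le\gamma(n)$. If $t=2$, then $r=3$ and both sides equal $2(n-2)$. If $t\ge3$, then $k\ge7$ and
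\[
g(n,2)\le\binom{k-2}{2}+2n-10\le 3(n-3)\le t(n-t)\le\gamma(n).
\]

Theorem \ref{main} shows that the range left open in \cite{DNP} calls for no new construction, although $G_2$ alone is not enough there. For example, if $n=k=10$ and $r=5$, then $f(n)=31$ while $\gamma(n)=29$.

Finally, Lemma \ref{core} does not mention cliques. Inequality \eqref{count} therefore holds for 2-connected $\{H,\C_{\ge k}\}$-free graphs, for any graph $H$, with $\ex(x,H)$ in place of $\tau(x)$. It may help to make the results of \cite{DHP} exact for graphs $H$ whose Tur\'an numbers are known at all orders up to $k$.

\end{document}
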